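\documentclass[10pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\titre#1{\par\vspace{2mm}\noindent{\bf #1}\par\nopagebreak\vspace{2mm}}
\def\qed{\hfill$\square$\par\vspace{3mm}}
\def\zmod#1{\mathbb{Z}/#1\mathbb{Z}}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{rema}[defi]{Remark}
\newtheorem{lemms}{Lemma}[section]
\newtheorem{exams}[lemms]{Example}
\newenvironment{proo}{\par\noindent{\bf Proof:}}{\qed}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\clO{\mathcal{O}} \def\clP{\mathcal{P}}
\def\bbA{\mathbb{A}} \def\bbF{\mathbb{F}}
\def\bbP{\mathbb{P}} \def\bbZ{\mathbb{Z}}

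\begin{document}

\begin{center}
{\bf\Large A normal form for Potts curves}\par\vspace{2mm}
{\bf\Large in all odd characteristics}\par\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

{\footnotesize\noindent
{\bf Abstract}: We give a short proof of Romagny's theorem describing the
moduli space of Potts curves over $\bbZ[1/2]$ and its good reduction at a wild
prime. The choice of a Weierstrass point puts any family into a normal form with
one parameter, and another choice changes this parameter at most by a sign. The
argument is the same at tame and wild primes. It also gives the Picard groups of
the fibres, and shows that the wild fibre is the trivial gerbe over its moduli
space.\par}

\vspace{8mm}

Let $N\ge 3$ be odd. An \emph{$N$-Potts curve} is a hyperelliptic curve of genus
$N-1$ with an automorphism $\sigma$ of order $N$ whose quotient is rational.
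These curves form a stack $\clP_N$ over $\bbZ[1/2]$. When $N=p$ is prime they
persist in characteristic $p$, where $\sigma$ is wildly ramified. There is then
no general reason for the coarse moduli space to commute with reduction modulo
$p$. Romagny~\cite{Ro} computed this space and proved that it does. The purpose
of this note is to derive his results from a single equation.

\vspace{2mm}

To state them, let $\zeta$ be a complex primitive $N$-th root of unity, put
$c=\zeta+\zeta^{-1}$, and set
$$
R=\bbZ[c,\tfrac12]\ \mbox{ if $N$ is prime},\qquad
R=\bbZ[c,\tfrac1{2N}]\ \mbox{ if $N$ is composite}.
$$
The main theorem is the following (theorem~\ref{main}).
\begin{itemize}
\item The coarse moduli space of $\clP_N$ is
$P=\bbA^1_*\otimes R=\Spec R[j,j^{-1}]$. More generally, that of
$\clP_N\otimes\Lambda$ is $P\otimes\Lambda$ for every $\bbZ[1/2]$-algebra
$\Lambda$.
\end{itemize}
The cases $\Lambda=\bbZ[1/2]$ and $\Lambda=\bbF_\ell$ are due to Romagny
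(\cite{Ro}, 3.2.1, 3.2.2, 4.1 and 5.1.2). We also recover his finer results on
the fibres (\cite{Ro}, 3.3.3, 5.1.2 and 5.2.1), in theorems~\ref{picTame},
\ref{wild} and~\ref{picWild}.
\begin{itemize}
\item Over an algebraically closed field of characteristic prime to $2N$, each
connected component of $\clP_N$ has Picard group $\zmod2\times\zmod{2N}$.
\item If $N=p$ is prime and $G=\zmod2\times\zmod p$, then
$\clP_p\otimes\bbF_p$ is the product of $BG$ and of
$\bbA^1_*\otimes\bbF_p[z]/(z^{(p-1)/2})$. In particular it is \'etale over its
moduli space.
\item For any field $k$ of characteristic $p$, the Picard group of
$\clP_p\otimes k$ is $\zmod2\times(1+zA)$, where $A$ is the ring of
$P\otimes k$.
\end{itemize}
The arbitrary base change and the product decomposition are slightly more than
is stated in~\cite{Ro}. The automorphism groups of the underlying curves and the
stable degenerations, also studied there, are not discussed here.

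\vspace{2mm}

The proof in~\cite{Ro}, which is the only one we know of, chooses coordinates
from the fixed points of $\sigma$ on the hyperelliptic line. These points
collide modulo $p$, and three cases have to be treated in turn. In the tame case
$\sigma$ is diagonalized. In mixed characteristic one needs a base change theorem
for invariants, a discriminant computation, and a verification that the resulting
invariant is independent of the choices. In characteristic $p$ the moduli space
is no longer normal, and the proof uses Dickson's classification of finite groups
of homographies together with the deformation theory of Bertin and
M\'ezard~\cite{BM}.

We choose the coordinate from a Weierstrass point instead. Such a point and its
translates under $\sigma$ never collide. Sending three consecutive ones to
$-1,\infty,1$ gives, in every characteristic, the equation
$$
y^2=\sum_{i=0}^{N-1}s^i(x)-u,\qquad\mbox{where}\quad
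s(x)=\frac{x+\delta}{x+1},\quad \delta=\frac{c-2}{c+2}.
$$
The curve is smooth when $j=u^2-N^2\delta$ is invertible. Another Weierstrass
point gives $u$ or $-u$, because the sum is an odd function of $x$. The moduli
space is thus the quotient of the $u$-line, restricted to $j\ne0$, by a sign.
None of the tools listed above is needed, and no result of~\cite{Ro} is used.

Several ingredients have earlier sources. The passage to the hyperelliptic line,
with its two orbits of branch points, is in~\cite{Ro}; so are the trace criterion
of lemma~\ref{order} over a field, and the tame equation used in~\ref{tame}. Our
sum is, up to normalization, a R\'edei function~\cite{Re}. For $N=3$ such a sum
appears in~\cite{Se}, \S\,1.1. The cyclic covers of the line that these functions
define over real cyclotomic fields were studied by Rikuna~\cite{Ri} and
Komatsu~\cite{Ko}, and over rings, wild primes included, by Suwa~\cite{Su}.
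Rigidifying by Weierstrass points is the idea behind the Legendre family, and
reading Picard groups from a quotient presentation is the method of~\cite{AV}.
What we add is the normal form for Potts curves and its sign rule.

\vspace{2mm}

The first section contains two lemmas on homographies. The second establishes the
normal form. In the third we deduce the moduli space and the tame Picard groups.
The fourth describes the wild fibre.

\vspace{2mm}

\emph{Conventions}. All schemes are over $\bbZ[1/2]$, and ``locally'' means
\'etale locally on the base $S$. A \emph{conic} over $S$ is a scheme locally
isomorphic to $\bbP^1_S$. An automorphism of an $S$-scheme \emph{has order $N$}
if its $N$-th power is the identity and its order on every geometric fibre is
$N$. For odd $m>1$, we write $\psi_m\in\bbZ[T]$ for the minimal polynomial of
$2\cos(2\pi/m)$. Algebraic spaces are sheaves for the fppf topology.

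\section{Preliminaries on homographies of order $N$}

Over an algebraically closed field, the Jordan form shows that a homography of
order $N$ is conjugate to $x\mapsto\xi x$ with $\xi$ of order $N$, or to
$x\mapsto x+1$. In the first case the characteristic does not divide $N$, and in
the second it equals $N$. In both cases:
\begin{equation}\label{orbits}
\mbox{\it there are at most two fixed points, and all other orbits have $N$ points.}
\end{equation}
Now take an automorphism of order $N$ of a conic over $S$, and a section $b$
which is \emph{nowhere fixed}, that is, fixed on no geometric fibre.
By~(\ref{orbits}) the $N$ translates of $b$ are disjoint. Their sum is a divisor
$O(b)$, \'etale of degree $N$ over $S$.

The element $c+2=(1+\zeta)(1+\zeta^{-1})$ is a unit of $R$, because $1+\zeta$
divides $1+\zeta^N=2$. We may therefore define
$$
\delta=\frac{c-2}{c+2}\in R,\qquad \Delta=N^2\delta,
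$$
and $1-\delta=4/(c+2)$ is a unit.

\begin{lemms}\label{order}
Let $d\in\clO(S)$ with $1-d$ invertible. The homography
$x\mapsto (x+d)/(x+1)$ has order $N$ if and only if there is a ring homomorphism
$R\to\clO(S)$ sending $\delta$ to $d$. This homomorphism is unique.
\end{lemms}

\begin{proo}
Let $M=\left(\begin{smallmatrix}1&d\\1&1\end{smallmatrix}\right)$ and
$\gamma=\tr(M)^2/\det(M)-2=4/(1-d)-2$. A homomorphism sends $\delta$ to $d$ if
and only if it sends $c$ to $\gamma$, which gives uniqueness. By Cayley--Hamilton
we have $M^n=a_nM+b_nI$, where $a_n$ is the polynomial in the trace and the
determinant that expresses $(\alpha^n-\beta^n)/(\alpha-\beta)$ for eigenvalues
$\alpha,\beta$. For odd $n$, factoring into cyclotomic polynomials gives
$$
a_n=\det(M)^{(n-1)/2}\prod_{m\mid n,\ m>1}\psi_m(\gamma).
$$
As $M$ has lower left entry $1$, the matrix $M^n$ is scalar if and only if
$a_n=0$. So the homography has order $N$ if and only if $\psi_N(\gamma)=0$ and
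$\psi_m(\gamma)$ is invertible for all $m\mid N$ with $1<m<N$. This settles the
case of prime $N$.

If $N$ is composite, each of the two conditions in the lemma forces $N$ to be
invertible on $S$: the first by the Jordan form, the second by the definition of
$R$. In characteristic prime to $N$, the polynomials $\psi_m$ with $m\mid N$ have
no common root two by two. So the invertibility of the other $\psi_m(\gamma)$
follows from $\psi_N(\gamma)=0$.
\end{proo}

In particular $s(x)=(x+\delta)/(x+1)$ has order $N$ on $\bbP^1_R$. It sends
$-1$ to $\infty$ and $\infty$ to $1$, and its fixed points are given by
$x^2=\delta$. Put
$$
f(x)=\sum_{i=0}^{N-1}s^i(x)=\frac{F}{D},
$$
where $F,D$ are binary forms of degree $N$, and $D$ is the product of the linear
denominators of the $s^i$. The poles of the $N$ summands are the disjoint
sections that make up $O(\infty)$. Hence $F$ and $D$ have no common zero on any
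fibre. So $f:\bbP^1_R\to\bbP^1_R$ is finite locally free of degree $N$, with
$f^{-1}(\infty)=O(\infty)$.

\begin{lemms}\label{trace}
Let $S$ be an $R$-scheme.
\begin{itemize}
\item[\rm(i)] We have $f\circ s=f$ and $f(-x)=-f(x)$.
\item[\rm(ii)] If $b\in\bbP^1(S)$ is nowhere fixed, then $f^{-1}(f(b))=O(b)$.
\item[\rm(iii)] For $u\in\clO(S)$, the divisor $f^{-1}(u)$ is \'etale over $S$ if
and only if $u^2-\Delta$ is invertible. In that case it contains no fixed point
of $s$.
\item[\rm(iv)] If $b\in\clO(S)$ is nowhere fixed, then
$g_b(x)=(bx-\delta)/(b-x)$ is a homography which commutes with $s$. It sends $b$
to $\infty$ and $\infty$ to $-b$.
\end{itemize}
\end{lemms}

\begin{proo}
(i) Invariance is clear, and oddness follows from $s(-x)=-s^{-1}(x)$.

(ii) The fibre contains $O(b)$, and both are finite locally free of degree $N$.

(iii) We may work over an algebraically closed field. The fixed points are the
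square roots $e$ of $\delta$, and $f(e)=Ne$. So $f^{-1}(u)$ contains one if and
only if $u^2=\Delta$. If it contains none, it is reduced by (ii). If it contains
one, then by (ii) all its points are fixed. It then has at most $2<N$ points and
is not reduced.

(iv) If $M$ is the matrix of $s$, that of $g_b$ is $(b+1)I-M$. Its determinant
$b^2-\delta$ is invertible because $b$ is nowhere fixed.
\end{proo}

\begin{exams}\rm
For $N=3$ we have $\delta=-3$, $\Delta=-27$ and $f=(x^3-9x)/(x^2-1)$. The cubic
$x^3-9x-u(x^2-1)$ has discriminant $4(u^2+27)^2$, in agreement with (iii).
\end{exams}

\section{Potts curves and their normal form}

\subsection{Reduction to the line}

We use the definition of~\cite{Ro}, 3.1.1, which is valid in all odd
characteristics.

\begin{defi}\rm
An \emph{$N$-Potts curve} over $S$ is a triple $(C,\sigma,\tau)$. Here $C$ is a
smooth projective $S$-curve with geometrically connected fibres of genus $N-1$,
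$\tau$ is an involution inducing the hyperelliptic involution on the geometric
fibres, and $\sigma$ is an automorphism of order $N$ by which the geometric
fibres have quotient $\bbP^1$. Isomorphisms are required to commute with $\sigma$
and $\tau$. The resulting stack is $\clP_N$.
\end{defi}

We recall the standard description of hyperelliptic families (\cite{AV},
\S\S\,2--3). The quotient $E=C/\tau$ is a conic, and its formation commutes with
base change. The map $C\to E$ is a double cover whose branch divisor $B$ is
\'etale of degree $2N$ over $S$. Locally $C$ has an equation $y^2=H(X,Z)$, where
$H$ is a form of degree $2N$ with divisor $B$. Conversely, every such form with
\'etale divisor defines a smooth hyperelliptic curve.

An isomorphism $(E,B)\to(E',B')$ is locally a linear substitution carrying $H'$
to a unit multiple of $H$. Its $\tau$-equivariant lifts correspond to the square
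roots of this unit, so they form a torsor over $S$ under $\langle\tau\rangle$.
Finally $\sigma$ commutes with $\tau$: this holds on geometric fibres, and the
automorphism scheme of a curve of genus at least $2$ is unramified (\cite{DM},
1.11).

\begin{defi}\rm
A \emph{configuration} over $S$ is a triple $(E,\sigma_0,B)$ formed by a conic
$E$, an automorphism $\sigma_0$ of order $N$, and a $\sigma_0$-stable divisor
$B$, finite \'etale of degree $2N$ over $S$.
\end{defi}

Since $N\ge3$, statement~(\ref{orbits}) shows that each geometric fibre of $B$
consists of two orbits of $N$ points. In particular every section of $B$ is
nowhere fixed. A Potts curve defines a configuration: the automorphism $\sigma_0$
induced by $\sigma$ on $C/\tau$ still has order $N$, because $N$ is odd.

\begin{lemm}\label{lift}
{\rm(i)} If $(\bbP^1_S,\sigma_0,B)$ is a configuration and $B$ is the divisor of
a form $H$, then a unique lift of $\sigma_0$ makes $y^2=H$ a Potts curve.

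\noindent{\rm(ii)} An isomorphism between the configurations of two Potts curves
lifts locally to an isomorphism of Potts curves. The lifts form a torsor under
$\langle\tau\rangle$.
\end{lemm}

\begin{proo}
Locally $\sigma_0$ has two lifts, which differ by $\tau$. As $N$ is odd, exactly
one of them has trivial $N$-th power. By uniqueness this lift $\sigma$ is defined
over $S$, and it is respected by every lift of an isomorphism of configurations.
This gives (ii).

For (i) it remains to check that $C/\sigma$ is rational on a geometric fibre. If
$\tau q=\sigma^iq$, then $\tau q=q$, again because $N$ is odd. So the double cover
$C/\sigma\to\bbP^1/\sigma_0$ is branched only at the two images of $B$, and
$C/\sigma$ has genus $0$.
\end{proo}

\subsection{The normal form}

Let
$$
U=\Spec R\left[u,\frac1{u^2-\Delta}\right].
$$
We denote a point of $U(S)$ by $(\delta,u)$, or simply by $u$. By
lemma~\ref{trace} it defines a configuration
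$$
(\bbP^1_S,s,B_u),\qquad B_u=f^{-1}(\infty)+f^{-1}(u).
$$
By lemma~\ref{lift} it therefore defines a Potts curve
$$
C_u:\quad y^2=D\,(F-uD).
$$
Replacing $y$ by $y/D$ gives the equation of the introduction.

\begin{prop}\label{normal}
Let $(E,\sigma_0,B)$ be a configuration over $S$ and let $w\in B(S)$. There is a
unique pair formed by a point $(\delta,u)\in U(S)$ and an isomorphism
$x:(E,\sigma_0,B)\to(\bbP^1_S,s,B_u)$ with $x(w)=\infty$.
\end{prop}

\begin{proo}
The sections $\sigma_0^{-1}w,\,w,\,\sigma_0w$ are disjoint, and $x$ has to send
them to $-1,\infty,1$. There is exactly one isomorphism $x:E\to\bbP^1_S$ that
does so. In this coordinate $\sigma_0$ sends $-1$ to $\infty$ and $\infty$ to
$1$. Hence it is $x\mapsto(x+d)/(x+1)$ for a unique $d$, with $1-d$ invertible.
By lemma~\ref{order}, there is a unique structure of $R$-scheme on $S$ for which
$\sigma_0=s$.

As $B$ is \'etale, $O(\infty)$ is open and closed in it. The complement $B'$ is
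stable and \'etale of degree $N$. Locally $B'$ has a section $b$, and then
$B'=O(b)=f^{-1}(u)$ with $u=f(b)\in\clO(S)$, by lemma~\ref{trace}(ii). The value
$u$ is determined by $B'$, so it is defined globally. By lemma~\ref{trace}(iii),
$u^2-\Delta$ is invertible.
\end{proo}

\begin{prop}\label{sign}
Let $w,w'\in B(S)$, and let $(\delta,u)$ be the point attached to $w$. The point
attached to $w'$ is $(\delta,u)$ if $w'$ lies in $O(w)$, and $(\delta,-u)$ if
$w'$ is disjoint from $O(w)$. Locally one of these two cases occurs.
\end{prop}

\begin{proo}
The last claim holds because $O(w)$ is open and closed in $B$. In the first case
we have locally $w'=\sigma_0^iw$, and $\sigma_0^i$ is an automorphism of the
configuration which takes $w$ to $w'$.

In the second case put $b=x(w')$, so that $f(b)=u$. By lemma~\ref{trace}(iv), the
coordinate $x'=g_b\circ x$ sends $w'$ to $\infty$, and in it $\sigma_0$ is still
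given by $s$. So $x'$ is the coordinate attached to $w'$, and $\delta$ is
unchanged. The section $w$ is disjoint from $O(w')$, so the new value of $u$ is
$$
f(x'(w))=f(-b)=-f(b)=-u.
$$
\end{proo}

\section{The stack $\clP_N$}

\subsection{The moduli space}

\begin{theo}\label{main}
There is a morphism $\Phi:\clP_N\to P=\Spec R[j,j^{-1}]$ which makes
$P\otimes\Lambda$ the coarse moduli space of $\clP_N\otimes\Lambda$, for every
$\bbZ[1/2]$-algebra $\Lambda$.
\end{theo}

\titre{1st step: construction of $\Phi$.}

Let $\pi:U\to P$ be the $R$-morphism given by $j=u^2-\Delta$. It is finite free
of rank $2$, since it adjoins a square root of $j+\Delta$.

Given a Potts curve over $S$, choose locally a section of $B$. This gives a point
of $U$ by proposition~\ref{normal}. Its image under $\pi$ does not depend on the
section, by proposition~\ref{sign}, and so descends to a point of $P(S)$. The
construction is compatible with isomorphisms and base change, and defines $\Phi$.
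Together with lemma~\ref{lift}, the two propositions give:
\begin{itemize}
\item[(a)] every Potts curve is locally isomorphic to some $C_u$, and
$\Phi(C_u)=\pi(u)$;
\item[(b)] the curves $C_u$ and $C_{-u}$ are locally isomorphic.
\end{itemize}

\titre{2nd step: the two properties of a coarse moduli space.}

We tensor everything with $\Lambda$ and keep the same notation. If $k$ is an
algebraically closed field, then $P(k)=U(k)/\pm1$. So (a) and (b) show that
$\Phi$ is a bijection from the isomorphism classes of $\clP_N(k)$ to $P(k)$.

Now let $\Psi:\clP_N\to Y$ be a morphism to an algebraic space, and let
$h:U\to Y$ be given by $h(u)=\Psi(C_u)$. As $Y$ is a sheaf, (b) gives
$h(u)=h(-u)$. Also, by (a), a map $\bar h:P\to Y$ satisfies $\bar h\Phi=\Psi$ if
and only if $\bar h\pi=h$. It remains to see that $h$ factors uniquely through
$\pi$. This is a standard property of finite quotients, which we check directly.

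By flat descent, it suffices to show that the two pullbacks of $h$ agree on
$$
W=U\times_PU=\Spec\,\clO(U)[v]/(v^2-u^2).
$$
Their equalizer $Z\to W$ is a base change of the diagonal of $Y$, hence a
monomorphism of schemes, locally of finite type. The two sections $v=\pm u$ give
a finite surjection $U\amalg U\to W$ which factors through $Z$. Thus
$U\amalg U\to Z$ is surjective, and $Z\to W$ is proper. A proper monomorphism is
a closed immersion (\cite{EGA}, 18.12.6). An element $\alpha+\beta v$ of the
ideal of $Z$, with $\alpha,\beta\in\clO(U)$, satisfies $\alpha\pm\beta u=0$. Now
$2$ is invertible, and $u$ is not a zero divisor in $\clO(U)$, which is a
localization of $(R\otimes\Lambda)[u]$. So $\alpha=\beta=0$ and $Z=W$. \qed

\subsection{The Picard group at a tame prime}\label{tame}

Let $k$ be algebraically closed of characteristic prime to $2N$. Then
$R\otimes k$ is a product of $\varphi(N)/2$ copies of $k$, where $\varphi$ is
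Euler's function, and $\clP_N\otimes k$ splits accordingly. Fix $\xi\in k^\times$
of order $N$, and let $\clP$ be the summand on which $c=\xi+\xi^{-1}$. Put
$V=\Spec k[\lambda,(\lambda^2-4)^{-1}]$. Let
$\Gamma=\mu_2(k)\times\mu_{2N}(k)$ act on $V$ by
$(\epsilon,\eta)\lambda=\eta^N\lambda$.

\begin{theo}\label{picTame}
We have $\clP\simeq[V/\Gamma]$. In particular $\clP$ is connected, and
$\Pic(\clP)\simeq\zmod2\times\zmod{2N}$.
\end{theo}

\begin{proo}
Over $k$, the homography $s$ is conjugate to $t\mapsto\xi t$. In the coordinate
$t$, the divisor of a configuration is locally $(t^N-\alpha)(t^N-\beta)=0$, with
$\alpha$, $\beta$ and $\alpha-\beta$ invertible. Rescaling $t$ locally, we may
assume $\alpha\beta=1$. So every object of $\clP$ is locally isomorphic to a
member of the family
$$
y^2=t^{2N}+\lambda t^N+1,\qquad \sigma(t,y)=(\xi t,y),\qquad\lambda\in V.
$$
If a matrix $g$ conjugates $\diag(\xi,1)$ to a scalar multiple of itself, the
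scalar is $1$, as the trace $\xi+1$ is invertible. Then $g$ is diagonal, as
$\xi-1$ is invertible. So over any base the homographies commuting with
$t\mapsto\xi t$ are the maps $t\mapsto\eta t$. Such a map carries the divisor of
parameter $\lambda$ to that of parameter $\lambda'$ if and only if $\eta^{2N}=1$
and $\lambda'=\eta^N\lambda$. Its lifts are $(t,y)\mapsto(\eta t,\epsilon y)$
with $\epsilon^2=1$. This proves $\clP\simeq[V/\Gamma]$.

Since $\Pic(V)=0$, we get $\Pic(\clP)=H^1(\Gamma,\clO(V)^\times)$. As a
$\Gamma$-module,
$$
\clO(V)^\times=k^\times\times(2+\lambda)^{\bbZ}(2-\lambda)^{\bbZ}.
$$
The second factor is induced from the trivial module $\bbZ$ of a subgroup
$\Gamma_0$ of index $2$. By Shapiro's lemma its $H^1$ is $\Hom(\Gamma_0,\bbZ)=0$.
Hence $\Pic(\clP)=\Hom(\Gamma,k^\times)\simeq\zmod2\times\zmod{2N}$.
\end{proo}

\section{The fibre of $\clP_p$ at the prime $p$}

Let $N=p$ be an odd prime and put $z=c-2$. Modulo $p$ we have
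$$
\psi_p(t+t^{-1})=t^{-(p-1)/2}(t-1)^{p-1}=(t+t^{-1}-2)^{(p-1)/2},
$$
so that $R/pR=\bbF_p[z]/(z^{(p-1)/2})$. By theorem~\ref{main}, the moduli space
of $\clP_p\otimes\bbF_p$ is therefore
$$
\overline P=\bbA^1_*\otimes\bbF_p[z]/(z^{(p-1)/2}).
$$
What is special about this fibre is that $\Delta=p^2\delta$ vanishes on it. Thus
$j=u^2$, the parameter $u$ is invertible, and $u\mapsto-u$ has no fixed point.

\subsection{Structure of the fibre}

\begin{theo}\label{wild}
Let $G=\zmod2\times\zmod p$. There is an isomorphism
$\clP_p\otimes\bbF_p\simeq\overline P\times BG$ over $\overline P$.
\end{theo}

In particular $\clP_p\otimes\bbF_p$ is \'etale over $\overline P$, and its
rigidification along $G$ (the $2$-quotient of~\cite{Ro}) is $\overline P$. The
fibre is connected, of multiplicity $(p-1)/2$, and its reduced substack is smooth.

\titre{1st step: $\Phi$ is a gerbe with group $G$.}

Take two Potts curves with the same image in $\overline P$. Locally they are
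$C_u$ and $C_{u'}$, with the same $\delta$ and with $(u-u')(u+u')=0$. The sum of
the two factors is the unit $2u$, so locally $u'=\pm u$. By (b), the two curves
are locally isomorphic.

Let $\phi$ be an automorphism of the configuration of $C_u$. The point of $U$
attached to the section $\phi(\infty)$ is again $u$. As $u$ and $-u$ differ
everywhere, proposition~\ref{sign} shows that locally $\phi(\infty)=s^i(\infty)$
for some $i$. Then $\phi=s^i$, by the uniqueness in proposition~\ref{normal}. By
lemma~\ref{lift}, the automorphism sheaf of any Potts curve in characteristic $p$
is therefore the constant group $\langle\tau,\sigma\rangle=G$.

\titre{2nd step: a section of $\Phi$.}

Consider over $\overline P$ the curve
$$
C^0:\quad y^2=F^2-4jD^2.
$$
Locally $4j=r^2$ with $r$ invertible, and the branch divisor is
$f^{-1}(r)+f^{-1}(-r)$. It is \'etale by lemma~\ref{trace}(iii), so $C^0$ is a
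Potts curve by lemma~\ref{lift}. Choose locally a section $b$ of $f^{-1}(r)$. The
coordinate attached to $b$ is $g_b$, and $-b$ lies in the other orbit. So the
point attached to $b$ is $(\delta,u)$ with $u=f(g_b(-b))$.

To compute $u$, consider the function $(r-f)(r+f\circ g_b)$. The first factor has
polar divisor $O(\infty)$ and vanishes on $O(b)$. The second has polar divisor
$O(b)$. It vanishes on $O(\infty)$, because it is invariant and
$f(g_b(\infty))=f(-b)=-r$. The product is thus regular on $\bbP^1$, hence
constant. After the faithfully flat adjunction of a square root $e$ of $\delta$,
we can evaluate it at $x=e$, where $g_b(e)=e$ and $f(e)=pe=0$. We find
$$
(r-f)(r+f\circ g_b)=r^2.
$$
At $x=-b$ this reads $2r(r+u)=r^2$. So $u=-r/2$ and $u^2=j$, which means that
$\Phi(C^0)$ is the identity of $\overline P$.

A gerbe with a section is the classifying stack of the automorphism group of that
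section. Explicitly, the isomorphism of the theorem sends $C$ to $\Phi(C)$ and the
$G$-torsor $\Isom(\Phi(C)^*C^0,C)$. \qed

\subsection{The Picard group of the fibre}

Let $k$ be any field of characteristic $p$, and let
$A=k[z,j,j^{-1}]/(z^{(p-1)/2})$ be the ring of $P\otimes k$.

\begin{theo}\label{picWild}
We have $\Pic(\clP_p\otimes k)\simeq\zmod2\times(1+zA)$.
\end{theo}

\begin{proo}
By theorem~\ref{wild}, an invertible sheaf on $\clP_p\otimes k$ is an invertible
$A$-module with an $A$-linear action of $G$. The ideal $zA$ is nilpotent and
$A/zA=k[j,j^{-1}]$, so the module is free. Hence
$$
\Pic(\clP_p\otimes k)=\Hom(G,A^\times)=\mu_2(A)\times\mu_p(A).
$$
As $\Spec A$ is connected, $\mu_2(A)=\{\pm1\}$. A $p$-th root of unity is $1$
modulo $z$, because $A/zA$ is reduced. Conversely $(1+za)^p=1+z^pa^p=1$ for all
$a\in A$. So $\mu_p(A)=1+zA$.
\end{proo}

\end{document}
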